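\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\tvr}{\widetilde{\vr}}
\newcommand{\tvu}{\widetilde{\vu}}
\newcommand{\tvt}{\widetilde{\vt}}
\newcommand{\tvy}{\widetilde{\vy}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
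\newcommand{\Curl}{{\rm curl}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\rm d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\intO}[1]{\int_{\Omega} #1 \,{\rm d}x}
\newcommand{\ddt}{\frac{\D}{\D t}}

\begin{document}

\title{\bf Data assimilation for the Navier--Stokes--Fourier system from the temperature alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Charney's conjecture, according to which the history of the temperature determines the motion of the atmosphere, for the full compressible Navier--Stokes--Fourier system in three dimensions. We show that the density, the velocity and the steady forcing are universal rational functions of finitely many derivatives of the temperature. The denominator is non--zero for generic data. If the driving force or the heat source is generic, the temperature determines every smooth solution without exception. In that case a fixed finite network of thermometers recovers any uniformly smooth solution at an exponential rate, from an arbitrary first guess.
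\end{abstract}

\section{Introduction}
\label{i}

The rigorous theory of data assimilation in fluid mechanics has grown rapidly since Azouani, Olson, and Titi \cite{AzOlTi} recovered a planar incompressible flow from finitely many velocity measurements, see e.g.\ Farhat, Jolly, and Titi \cite{FaJoTi} for B\'enard convection. Much less is known about compressible fluids. Apte, Auroux, and Ramaswamy \cite{ApAuRa} analyze observers for the equations linearized at a constant state, and Giesselmann, Gugat, and Kunkel \cite{GiGuKu} treat barotropic flow in one dimension. For the 3D barotropic Navier--Stokes system, Feireisl \cite{Fe} proved that nudging both the density and the velocity gives a forecast of any prescribed accuracy on a compact time interval, provided the network is refined according to that accuracy. He singles out the Navier--Stokes--Fourier system as the model relevant to meteorology. Feireisl, Gwiazda, and \'Swierczewska-Gwiazda \cite{FeGwSw} reach this system in a singular regime, through its incompressible limit.

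For the full system, the first question is which quantities have to be measured. On the basis of numerical experiments, Charney, Halem, and Jastrow \cite{ChHaJa} suggested that the history of the \emph{temperature alone} determines the other state variables. Ghil, Shkoller, and Yangarber \cite{GhShYa} derived diagnostic differential equations for the wind in terms of the mass field in a barotropic model. Farhat, Lunasin, and Titi proved Charney's conjecture for convection in porous media \cite{FLT1} and for the planetary geostrophic model \cite{FLT2}, and Farhat et al.\ \cite{FGMMW} treated convection at infinite and large Prandtl number. In these three models, inertia is absent or small, so that the momentum equation ties the velocity to the temperature. When inertia matters, nudging the temperature may fail, see Altaf et al.\ \cite{Alt}, although the computations of Fossella et al.\ \cite{Fos} indicate that other filters succeed. A related result for the pressure of a planar incompressible flow is due to Ilyin et al.\ \cite{IKKZ}.

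Our goal is to prove Charney's conjecture, in a generic sense, for a rotating, viscous and heat conducting perfect gas. Neither the density nor the velocity is measured, the total mass is unknown, and no parameter is assumed small. We obtain three results.
\begin{itemize}
\item There is a \emph{diagnostic formula}: the density and the velocity, and even the driving force and the heat source, are rational functions of finitely many derivatives of the temperature at the same point (Theorem \ref{T1}). For any analytic forcing, including plain gravity without heat sources, the denominator can be chosen non--zero for generic initial data.
\item If either the driving force or the heat source is generic, then the temperature determines \emph{every} smooth solution, locally in space and time (Theorem \ref{T2}).
\item In that case, variational assimilation of the readings of a \emph{fixed finite network} of thermometers converges exponentially and is stable under measurement errors (Theorem \ref{T3}).
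\end{itemize}
Some genericity is necessary, see Remark \ref{R1}. We work under two hypotheses: the forcing is independent of time, and the observed solution is smooth, with finitely many derivatives bounded during the observation period. The latter is stronger than the boundedness required in \cite{Fe}. The proofs give no numerical bound on the number of derivatives or of thermometers.

The strategy rests on a physical observation. Fine structures of the density travel with the fluid and leave a trace in the temperature. The velocity should therefore be visible in the characteristic set of the equations satisfied by the temperature alone. We make this precise by means of K\"ahler differentials, and obtain polynomial identities valid for all solutions. In a second step, a weighted relative energy shows that the difference of two solutions decays up to a compact remainder. The polynomial identities imply that finitely many temperature readings control this remainder.

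The algebraic approach to observability goes back to Diop and Fliess \cite{DiFl} for ordinary differential equations; see Byrne et al.\ \cite{Byr} for parameter identification in partial differential equations. Generic observability in finite dimension is treated by Gauthier and Kupka \cite{GaKu}. Inverting a linear system by differentiating it is an idea of Gromov \cite{Gro}, used in fluid control by Coron and Lissy \cite{CoLi}. The assimilation scheme is a constrained version of the 4D-Var method \cite{LeTa}, and its convergence is deduced from a detectability inequality as in moving horizon estimation \cite[Chapter 4]{RaMaDi}.

Section \ref{M} contains the setting and the main results, and Section \ref{P} collects the algebraic tools. The diagnostic formula is proved in Section \ref{F}, and uniqueness for generic forcing in Section \ref{G}. In Section \ref{b} we estimate the distance of two solutions by the temperature readings. Section \ref{C} completes the proof of synchronization.

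\section{Problem formulation and the main results}
\label{M}

The state $\vy = (\vr, \vu, \vt)$ of the gas consists of the density $\vr > 0$, the velocity $\vu$ and the temperature $\vt > 0$. We write the \emph{Navier--Stokes--Fourier system} as $\mathcal{F}(\vy) = (\mathcal{C}, \mathcal{M}, \mathcal{H}) = 0$, where
\begin{equation} \label{NSF}
\begin{aligned}
\mathcal{C} &= \partial_t \vr + \Div (\vr \vu), \\
\mathcal{M} &= \vr \mathbf{a} + \Grad (\vr \vt) - \Div \bS(\Grad \vu), &
\mathbf{a} &= \partial_t \vu + \vu \cdot \Grad \vu + \bom \times \vu - \vg, \\
\mathcal{H} &= \vr E - \kappa \Del \vt - \bS(\Grad \vu) : \Grad \vu, &
E &= c_v (\partial_t \vt + \vu \cdot \Grad \vt) + \vt \Div \vu - Q,
\end{aligned}
\end{equation}
and
\[
\bS(\Grad \vu) = \mu \Big( \Grad \vu + \Grad^t \vu - \frac23 \Div \vu\, \mathbb{I} \Big) + \lambda \Div \vu\, \mathbb{I}.
\]
The constants $\mu, \kappa, c_v > 0$, $\lambda \geq 0$ and $\bom \in \R^3$ are fixed throughout. The gas occupies a bounded smooth domain $\Omega \subset \R^3$. The \emph{forcing} $(\vg, Q) \in C^\infty(\Ov{\Omega}; \R^4)$, consisting of the driving force and the heat source, depends on $x$ only. We call a function analytic if it is real analytic in $\Omega$. The boundary conditions
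\begin{equation} \label{BC}
\vu|_{\partial \Omega} = 0, \qquad \vt|_{\partial \Omega} = \vt_B(x) > 0
\end{equation}
are used only in Theorem \ref{T3}. The observed solution is denoted by $\vY = (r, \mathbf{U}, \Theta)$. We write $\partial^\alpha$ for space--time derivatives, $\partial_x^\alpha$ for spatial derivatives, and $\| \cdot \|$ for the norm of $L^2(\Omega)$.

\subsection{Data sampling -- interpolation operators}

We sample the temperature with the operators used in \cite{Fe}. Let $\Omega_T = (0,T) \times \Omega$. Split $\Omega_T$ into finitely many disjoint measurable cells $\mathcal{Q}_i$ of diameter at most $\delta$, choose control points $(t_i, x_i) \in \mathcal{Q}_i$, and set
\[
I_\delta[\vt] = \sum_i \vt(t_i, x_i) \mathbf{1}_{\mathcal{Q}_i}.
\]
The same network serves in each period $(jT, (j+1)T)$. The data of the $j$-th period are a function $\Theta^{\rm obs}_j$ such that
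\begin{equation} \label{obs}
\big\| \Theta^{\rm obs}_j - I_\delta [\Theta(jT + \cdot)] \big\|_{L^2(\Omega_T)} \leq \eta,
\end{equation}
where $\eta \geq 0$ bounds the measurement error.

\subsection{Synchronized solution -- data assimilation}

Given an integer $N \geq 5$ and $B > 0$, let $\mathcal{S}(T)$ be the set of solutions of \eqref{NSF}, \eqref{BC} in $\Omega_T$ satisfying
\begin{equation} \label{class}
\| \vy \|_{W^{N, \infty}(\Omega_T)} \leq B, \qquad \vr \geq 1/B, \qquad \vt \geq 1/B.
\end{equation}
For finite $T$, this set is compact in $C^{N-1}(\Ov{\Omega_T})$.

\begin{Definition}[\bf Synchronized solution] \label{D1}
Let $0 < T \leq T^+ < \infty$ and $\Lambda > 0$, and let $\vy^b_0 \in L^2(\Omega; \R^5)$ be an arbitrary first guess. For $j = 0, 1, \dots$, we let $\vy_j$ be any minimizer of
\begin{equation} \label{cost}
J_j(\vy) = \| \vy(0) - \vy^b_j \|^2 + \Lambda^2 \big\| I_\delta[\vt] - \Theta^{\rm obs}_j \big\|^2_{L^2(\Omega_T)}
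\end{equation}
over $\vy \in \mathcal{S}(T^+)$, and we put $\vy^b_{j+1} = \vy_j(T)$.
\end{Definition}

Minimizers exist by compactness whenever $\mathcal{S}(T^+)$ is not empty. The function $\vy_j$ is meant to approximate $\vY(jT + \cdot)$. Its restriction to $(T, T^+)$ is the forecast.

\subsection{Main results}

We call a subset of $C^\infty(\Ov{\Omega}; \R^l)$ \emph{generic} if it is a $G_\delta$ set and every function can be moved into it by arbitrarily small perturbations vanishing to infinite order on $\partial \Omega$. Such perturbations preserve all compatibility conditions. Square brackets, as in $D[\vt]$, denote the value of a polynomial at the derivatives of a function.

\begin{Theorem}[\bf Diagnostic formula] \label{T1}
Let $\mathfrak{F}$ be the class of all forcings, or let it consist of a single analytic forcing. There are an integer $n$ and polynomials $D$, $\mathbf{V} = (V_1, \dots, V_8)$ in the variables $\partial^\alpha \vt$, $|\alpha| \leq n$, with constant real coefficients, having the following properties.

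{\rm (i)} Every $C^n$ solution of \eqref{NSF} in an open subset of $\R \times \Omega$, with forcing in $\mathfrak{F}$, satisfies
\begin{equation} \label{formula}
D[\vt]\, (\vr, \vu, \vg, Q) = \mathbf{V}[\vt].
\end{equation}

{\rm (ii)} There is a generic set of data such that every $C^n$ solution in $[0,T) \times \Omega$ with data in this set satisfies $D[\vt](0, \cdot) \neq 0$ a.e.\ in $\Omega$. The data are $(\vy(0), \vg, Q)$ in the first case, and $\vy(0)$ in the second.
\end{Theorem}

The second case includes the compressible Rayleigh--B\'enard problem, where $\vg$ is constant and $Q = 0$. The next result removes all exceptional solutions.

\begin{Theorem}[\bf Uniqueness for generic forcing] \label{T2}
Consider one of the following situations:
\begin{itemize}
\item[{\rm (a)}] an analytic heat source $Q$ is fixed, possibly $Q = 0$, and $h = \vg$;
\item[{\rm (b)}] an analytic force $\vg \not\equiv 0$ is fixed, for instance gravity, and $h = Q$.
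\end{itemize}
There are integers $m, n \geq 1$ and a non--zero polynomial $P$ in the variables $\partial_x^\alpha h$, with analytic coefficients, such that for every smooth $h$, any two $C^n$ solutions $\vy$, $\tvy$ of \eqref{NSF} in an open subset of $\R \times \Omega$ satisfy
\begin{equation} \label{point}
|P[h]|\, \big( |\tvr - \vr| + |\tvu - \vu| \big)^m \leq C \sum_{|\alpha| \leq n} | \partial^\alpha (\tvt - \vt) |
\end{equation}
at every point. Here $C$ depends only on the forcing and on upper bounds for $1/\vr$, $1/\tvr$, $1/\vt$ and $|\partial^\alpha \vy|$, $|\partial^\alpha \tvy|$, $|\alpha| \leq n$, at that point. The set of $h$ with
\begin{equation} \label{ND}
P[h] \neq 0 \quad \mbox{a.e.\ in } \Omega
\end{equation}
is generic. For such $h$, any two $C^n$ solutions with the same temperature coincide.
\end{Theorem}

In the last theorem, each hypothesis involving $P$ or $D$ presupposes the setting of the corresponding theorem above. We take $N = 2n + 1$ in \eqref{class}, where $n \geq 2$ is the integer fixed in the proof of that theorem.

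\begin{Theorem}[\bf Synchronization from temperature readings] \label{T3}
Let $B > 0$ be arbitrary.

{\rm (i)} Suppose that $\vY$ solves \eqref{NSF}, \eqref{BC} and satisfies \eqref{class} in $(0, \infty) \times \Omega$. Assume either \eqref{ND} or
\begin{equation} \label{ND2}
\lim_{s \to 0+} \ \sup_{t \geq 0} \ \Big| \big\{ |D[\Theta]| < s \big\} \cap \big( (t, t+1) \times \Omega \big) \Big| = 0.
\end{equation}
There is $T_0 > 0$ such that, for any $T_0 \leq T \leq T^+ < \infty$, there are $\delta_0, \Lambda_0, C > 0$ for which
\begin{equation} \label{sync}
\sup_{t \in [0, T^+]} \| \vy_j(t) - \vY(jT + t) \| \leq C \Big( 2^{-j} \| \vy^b_0 - \vY(0) \| + \Lambda \eta \Big), \quad j = 0, 1, \dots,
\end{equation}
whenever $\delta \leq \delta_0$ and $\Lambda \geq \Lambda_0$. The constants are independent of $\vy^b_0$, $\eta$ and the network. Under \eqref{ND}, they depend on $\vY$ only through $B$.

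{\rm (ii)} Let $0 < T \leq T^+ < \infty$ be arbitrary and $\vY \in \mathcal{S}(T^+)$. Assume either \eqref{ND} or $D[\Theta](0, \cdot) \neq 0$ a.e.\ in $\Omega$. Given $\vy^b_0$ and $\varepsilon > 0$, we have
\[
\| \vy_0 - \vY \|_{C^{N-1}([0, T^+] \times \Ov{\Omega})} < \varepsilon
\]
as soon as $\delta$, $\eta$ and $1/\Lambda$ are small enough.
\end{Theorem}

In part (i), the network does not depend on the desired accuracy, and exact data give exact synchronization. Part (ii) is the counterpart of the main theorem of \cite{Fe}, with an arbitrarily short assimilation period and with the temperature as the only observed field.

\begin{Remark} \label{R1}
The conjecture cannot hold for all forcings and all solutions at once. If $\vg = \Grad G$ and $Q = 0$, the equilibria $(c e^G, 0, 1)$, $c > 0$, share their temperature. Knowledge of the mass does not remove all exceptions. If $\bom = 0$, $Q = 0$ and $\vg$ is a constant vector, then reversing the swirl of a solution symmetric about an axis parallel to $\vg$ changes neither $\vr$ nor $\vt$.
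\end{Remark}

\begin{Remark} \label{R2}
The bounds required in Theorem \ref{T3}(i) hold for any smooth stationary or time periodic solution with positive density and temperature in $\Ov{\Omega}$, regardless of its size. They are compatible with \eqref{ND}: for $\bom = 0$ and constant $\vt_B$, stationary solutions of any prescribed regularity exist for all sufficiently small forcings, see Beir\~ao da Veiga \cite{BdV}.
\end{Remark}

\section{Preliminary results concerning differential fields}
\label{P}

A \emph{differential algebra} is a commutative $\R$-algebra with four commuting $\R$-linear derivations $\partial_t, \partial_1, \partial_2, \partial_3$. We write $A\{ \vy \}$ for the algebra of polynomials over $A$ in the indeterminates $\partial^\alpha \vy$, and $k \langle f \rangle$ for the field generated over $k$ by $f$ and its derivatives. A \emph{solution in a differential field $K$} is a tuple $(\vr, \vu, \vt, \vg, Q) \in K^9$ with $\mathcal{F} = 0$, $\partial_t \vg = 0$, $\partial_t Q = 0$ and $\vr \vt \neq 0$.

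\subsection{Prime ideals and differentials}

We use three classical facts.

\medskip

\noindent {\bf (A)} In a differential algebra, a differential ideal disjoint from a multiplicative set is contained in a prime differential ideal disjoint from that set. See Kaplansky \cite[Chapters I, II]{Kap}.

\medskip

\noindent {\bf (B)} Let $k \subset K$ be differential fields, and let $\DD = K[\partial_t, \partial_1, \partial_2, \partial_3]$ be the ring of linear differential operators with coefficients in $K$. The space of K\"ahler differentials of $K$ over $k$ is spanned over $K$ by elements $\D f$, $f \in K$, where $\D$ is a derivation vanishing on $k$. Elements algebraically independent over $k$ have linearly independent differentials \cite[Theorem 16.14]{Eis}. This space is a left $\DD$-module, with $\partial^\alpha \D f = \D \partial^\alpha f$, see Johnson \cite{Joh}. Thus applying $\D$ to a polynomial differential equation produces its linearization.

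\medskip

\noindent {\bf (C)} Filter $\DD$ by the spaces $\DD_s$ of operators of order at most $s$. The graded ring is $K[\tau, \xi_1, \xi_2, \xi_3]$, and $\DD$ is Noetherian. Let $M$ be a $\DD$-module with generators $m_1, \dots, m_l$, to which we assign integer \emph{weights} $a_1, \dots, a_l$, and filter it by $M_s = \sum_j \DD_{s - a_j} m_j$. The \emph{characteristic set} $\Ch\, M \subset K^4$ is the zero set of the annihilator of ${\rm gr}\, M$. It depends neither on the generators nor on the weights, and
\begin{equation} \label{add}
\Ch\, M = \Ch\, M' \cup \Ch (M/M') \quad \mbox{for every submodule } M' \subset M.
\end{equation}
See Hotta, Takeuchi, and Tanisaki \cite[Appendix D]{HTT}.

\subsection{Symbols}

Consider a relation $\sum_j P_j m_j = 0$ with $P_j \in \DD_{s - a_j}$. Its \emph{symbol of weight $s$} at $\zeta = (\tau, \xi) \in K^4$ is the linear equation $\sum_j p_j(\zeta) \widehat{m}_j = 0$ for unknowns $\widehat{m}_j \in K$. Here $p_j$ is the part of $P_j$ of order exactly $s - a_j$, with $(\partial_t, \Grad)$ replaced by $(\tau, \xi)$. If $m_j = \D f$, we write $\widehat{f}$ for $\widehat{m}_j$.

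\begin{Lemma} \label{L1}
{\rm (i)} If the symbols at $\zeta$ of some relations in $M$ have only the trivial common solution, then $\zeta \notin \Ch\, M$.

{\rm (ii)} Suppose that all relations among $m_1, \dots, m_l$ are generated by $l$ of them, and that the determinant of their symbol matrix is not the zero polynomial. Then $\Ch\, M$ is the zero set of this determinant.
\end{Lemma}

\begin{proof}
The classes of the $m_j$ generate ${\rm gr}\, M$ and satisfy the symbol equations. By Cramer's rule, each $l \times l$ minor of the symbol matrix annihilates ${\rm gr}\, M$. This proves (i). In (ii), the rows of the symbol matrix are linearly independent over $K[\tau, \xi]$. Hence the terms of highest weight in a $\DD$-linear combination of the $l$ relations cannot cancel. It follows that ${\rm gr}\, M$ is the quotient of $K[\tau, \xi]^l$ by these rows. The support of this quotient is the zero set of the determinant.
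\end{proof}

The symbol of $\Div \bS(\Grad \, \cdot)$ is
\[
\bL(\xi) = \mu |\xi|^2 \mathbb{I} + (\mu/3 + \lambda)\, \xi \otimes \xi, \qquad \bL(\xi) \xi = \nu |\xi|^2 \xi, \qquad \nu = 4\mu/3 + \lambda,
\]
where $|\xi|^2 = \xi \cdot \xi$. We shall always choose $\xi \in \mathbb{Q}^3 \setminus \{ 0 \}$, so that $\bL(\xi)$ is invertible. Such a $\xi$ can be found outside the zero sets of any finite family of non--zero polynomials over $K$.

\subsection{Generic functions}

\begin{Lemma} \label{L2}
Let $P$ be a non--zero polynomial in the variables $\partial_x^\alpha h$, $|\alpha| \leq n$, with analytic coefficients. Then the set of $h \in C^\infty(\Ov{\Omega}; \R^l)$ with $P[h] \neq 0$ a.e.\ is generic.
\end{Lemma}

\begin{proof}
By Fatou's lemma, $h \mapsto |\{ P[h] = 0 \}|$ is upper semicontinuous, so its zero set is $G_\delta$. Let $\psi \in C^\infty(\Ov{\Omega})$ be positive in $\Omega$ and vanish to infinite order on $\partial \Omega$. Let $q$ range over the $\R^l$-valued polynomials of degree at most $n$. For $x \in \Omega$, the map taking $q$ to the $n$-jet of $h + \psi q$ at $x$ is an affine bijection. Hence, for a.a.\ $x$, we have $P[h + \psi q](x) \neq 0$ for a.a.\ $q$. By Fubini's theorem, $h + \psi q$ belongs to our set for a.a.\ $q$.
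\end{proof}

\section{The diagnostic formula}
\label{F}

\subsection{Uniqueness for the general solution}

\begin{Proposition} \label{P1}
Let $(\vr, \vu, \vt, \vg, Q)$ and $(\tvr, \tvu, \vt, \widetilde{\vg}, \widetilde{Q})$ be solutions in a differential field $K$ with the same temperature. Suppose that the components of all $\partial_x^\alpha (\vr, \vu, \vt)$, $|\alpha| \geq 0$, are algebraically independent over $k = \R \langle \vg, Q \rangle$. Then the two solutions coincide.
\end{Proposition}

\begin{proof}
We take differentials over $k$, and we write
\begin{equation} \label{H}
H = \kappa \Del \vt + \bS(\Grad \vu) : \Grad \vu = \vr E.
\end{equation}

\emph{Step 1: The characteristic sets of the two solutions.} Let $M$ be the $\DD$-module generated by $\D \vr, \D \vu, \D \vt$, with weights $1, 0, 1$, respectively. The relations $\D \mathcal{C} = 0$, $\D \mathcal{M} = 0$, $\D \mathcal{H} = 0$ have the following symbols of weights $2, 2, 3$:
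\begin{equation} \label{sym}
(\tau + \vu \cdot \xi) \widehat{\vr} = 0, \qquad
\bL(\xi) \widehat{\vu} = \xi (\vt \widehat{\vr} + \vr \widehat{\vt}), \qquad
\kappa |\xi|^2 \widehat{\vt} = 0.
\end{equation}
These five relations generate all others. Indeed, they allow us to eliminate $\partial_t$ from any relation, while the spatial derivatives of the generators are linearly independent by (B). The determinant of \eqref{sym} is a non--zero multiple of $(\tau + \vu \cdot \xi) |\xi|^8$. Lemma \ref{L1}(ii) gives
\begin{equation} \label{ch1}
\{ \tau + \vu \cdot \xi = 0 \} \subset \Ch\, M.
\end{equation}

Let $\widetilde{M}$ be generated by $\D \tvr, \D \tvu, \D \vt$, with the same weights, and by $\D \widetilde{\vg}, \D \widetilde{Q}$, with weight $0$. It has relations with symbols analogous to \eqref{sym}, and its last four generators are annihilated by $\partial_t$. Since $\DD\, \D \vt \subset \widetilde{M}$, Lemma \ref{L1}(i) and \eqref{add} yield
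\begin{equation} \label{ch2}
\Ch (\DD\, \D \vt) \subset \big\{ \tau (\tau + \tvu \cdot \xi) |\xi|^2 = 0 \big\}.
\end{equation}

\emph{Step 2: The quotient.} The module $M / \DD\, \D \vt$ is generated by $\D \vr$ and $\D \vu$. In this module, $\D \mathcal{M} = 0$ and $\D \mathcal{H} = 0$ have the symbols of weights $2$ and $1$
\[
\bL(\xi) \widehat{\vu} = \vt \xi \widehat{\vr}, \qquad
\frac{H}{\vr} \widehat{\vr} + \big( \vr \vt \xi - 2 \bS(\Grad \vu) \xi \big) \cdot \widehat{\vu} = 0.
\]
For $\xi \in \mathbb{Q}^3 \setminus \{0\}$, the first equation gives $\widehat{\vu} = \vt \xi \widehat{\vr} / (\nu |\xi|^2)$. The second becomes
\[
\left( \frac{H}{\vr} + \frac{\vr \vt^2}{\nu} - \frac{2 \vt\, \bS(\Grad \vu) \xi \cdot \xi}{\nu |\xi|^2} \right) \widehat{\vr} = 0.
\]
The bracket is non--zero by algebraic independence, because $\Del \vt$ occurs only in its first term. Consequently,
\begin{equation} \label{ch3}
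(\tau, \xi) \notin \Ch (M / \DD\, \D \vt) \quad \mbox{for all } \tau \in K, \ \xi \in \mathbb{Q}^3 \setminus \{ 0 \}.
\end{equation}

\emph{Step 3: The velocity.} Suppose $\tvu \neq \vu$. Choose $\xi \in \mathbb{Q}^3$ with $\vu \cdot \xi \neq 0$ and $(\tvu - \vu) \cdot \xi \neq 0$. The point $(- \vu \cdot \xi, \xi)$ belongs to $\Ch\, M$ by \eqref{ch1}. By \eqref{ch2} and \eqref{ch3}, it belongs neither to $\Ch(\DD\, \D \vt)$ nor to $\Ch(M / \DD\, \D \vt)$. This contradicts \eqref{add}. Hence $\tvu = \vu$.

\emph{Step 4: The density and the forcing.} Put $X = \partial_t + \vu \cdot \Grad$ and $q = \widetilde{Q} - Q$. The two continuity equations and the two heat equations now give
\begin{equation} \label{q}
X \Big( \frac{\vr}{\tvr} \Big) = 0, \qquad q = \frac{H}{\vr} \Big( 1 - \frac{\vr}{\tvr} \Big).
\end{equation}
Suppose $q \neq 0$. As $\partial_t q = 0$, we get
\[
F := \frac{\vr}{H} X \Big( \frac{H}{\vr} \Big) = \frac{\Grad q}{q} \cdot \vu.
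\]
The vector $\Grad q / q$ is annihilated by $\partial_t$. Therefore the $4 \times 4$ matrix with rows $(\partial_t^j \vu, \partial_t^j F)$, $0 \leq j \leq 3$, is singular.

Use \eqref{NSF} to express its entries as rational functions of the independent variables $\partial_x^\alpha \vy$. Each application of $\partial_t$ raises the order of the spatial derivatives involved by at most two. By induction,
\[
\partial_t^j \Big( \frac{H}{\vr} \Big) = \frac{\kappa}{\vr} \Big( \frac{\kappa}{c_v \vr} \Big)^j \Del^{j+1} \vt + \mbox{terms of order at most } 2j + 1.
\]
Thus $\partial_1^{10} \vt$ occurs in the entry $\partial_t^3 F$, linearly and with a non--zero coefficient, and in no other entry. The cofactor of this entry is $\det (\vu, \partial_t \vu, \partial_t^2 \vu)$. It is non--zero as well. Indeed, $\partial_t^j \vu$ depends on $\partial_1^{2j} \vu$ only through the term $\vr^{-j} \bL(\mathbf{e}_1)^j \partial_1^{2j} \vu$, so its three columns can successively be given arbitrary values. The matrix is therefore not singular, a contradiction.

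We conclude that $q = 0$. Since $H \neq 0$, relation \eqref{q} gives $\tvr = \vr$. The momentum equations then give $\widetilde{\vg} = \vg$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

If $\mathfrak{F}$ is the class of all forcings, let $A$ be the algebra of real polynomials in the indeterminates $\partial_x^\alpha (\vg, Q)$. Otherwise, let $A$ be the algebra of functions generated by the given analytic forcing and its derivatives. In both cases $A$ is a differential algebra without zero divisors, on which $\partial_t = 0$.

Let $\mathcal{R}$ be the quotient of $A\{ \vy \}[1/\vr]$ by the differential ideal generated by $\mathcal{F}$. The equations can be solved for $\partial_t \vy$. Hence $\mathcal{R}$ is isomorphic to the polynomial algebra over $A$ in the spatial derivatives $\partial_x^\alpha \vy$, with $\vr$ inverted and with $\partial_t$ defined by the equations. In particular, it has a field of fractions $K_0$. Let $L = \R \langle \vt \rangle \subset K_0$.

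We claim that every component $f$ of $(\vr, \vu, \vg, Q)$ lies in $L$. Otherwise $c = f \otimes 1 - 1 \otimes f$ is a non--zero element of the differential algebra $K_0 \otimes_L K_0$. In characteristic zero, this algebra has no non--zero nilpotent elements. By (A), it has a prime differential ideal containing no power of $c$. Let $K$ be the field of fractions of the quotient. We obtain two embeddings of $K_0$ into $K$, commuting with the derivations, which agree on $L$ and differ at $f$. This contradicts Proposition \ref{P1}.

Thus $f = V_f / D$ in $K_0$, with polynomials $V_f, D \in \R\{ \vt \}$ and a common denominator $D$ that is non--zero in $\mathcal{R}$. By the definition of $\mathcal{R}$, there are $m$, $n \geq 2$ and identities
\begin{equation} \label{id1}
\vr^m \big( D[\vt] f - V_f[\vt] \big) = \sum_{|\alpha| \leq n - 2} C_\alpha \cdot \partial^\alpha \mathcal{F}(\vy)
\end{equation}
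in $A\{ \vy \}$. In the same way, after increasing $m$, the polynomial $\vr^m D[\vt]$ differs by a sum of this form from a non--zero polynomial $D_0$ over $A$ in the spatial derivatives of $\vy$. We take $n$ so large that these identities involve no derivatives of order above $n$.

Substituting a solution in \eqref{id1} proves (i). Moreover, $\vr^m D[\vt](0, \cdot)$ equals $D_0$ evaluated at the data, so (ii) follows from Lemma \ref{L2}. \qed

\section{Uniqueness for generic forcing}
\label{G}

Given two states $\vy$, $\tvy$, define the linear operator $\mathcal{L}[\vy, \tvy] \vz = (\mathcal{C}', \mathcal{M}', \mathcal{H}')$ acting on $\vz = (\sigma, \vw, \chi)$ by
\begin{equation} \label{lin}
\begin{aligned}
\mathcal{C}' &= \partial_t \sigma + \Div (\sigma \vu + \tvr \vw), \\
\mathcal{M}' &= \tvr \big( \partial_t \vw + \tvu \cdot \Grad \vw + \vw \cdot \Grad \vu + \bom \times \vw \big) + \sigma \mathbf{a} + \Grad (\vt \sigma + \tvr \chi) - \Div \bS(\Grad \vw), \\
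\mathcal{H}' &= \tvr \big( c_v \partial_t \chi + c_v \tvu \cdot \Grad \chi + \chi \Div \tvu + c_v \vw \cdot \Grad \vt + \vt \Div \vw \big) + \sigma E \\
&\quad - \kappa \Del \chi - \bS(\Grad \vu + \Grad \tvu) : \Grad \vw.
\end{aligned}
\end{equation}
Here $\mathbf{a}$ and $E$ are evaluated at $\vy$. We have
\begin{equation} \label{diff}
\mathcal{F}(\tvy) - \mathcal{F}(\vy) = \mathcal{L}[\vy, \tvy] (\tvy - \vy),
\end{equation}
and $\mathcal{L}[\vy, \vy]$ is the linearization of $\mathcal{F}$ at $\vy$. Section \ref{b} requires uniqueness for both the nonlinear and the linearized problem. We treat them together by putting $\tvy = \vy + \epsilon \vz$, with a constant $\epsilon$ that may vanish.

In this section, $A$ is the algebra generated by the fixed analytic part of the forcing and its derivatives, and $k$ is its field of fractions. We set
\[
\Pi = \vr\, \tvr\, (\vr + \tvr)\, \vt.
\]

\subsection{Uniqueness in differential fields}

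\begin{Proposition} \label{P2}
Consider case {\rm (a)} or {\rm (b)} of Theorem \ref{T2}. Let $(\vy, \vg, Q)$ be a solution in a differential field $K \supset k$, and suppose that the components of all $\partial_x^\alpha h$ are algebraically independent over $k$. Let $\epsilon \in K$ have zero derivatives, let $\vz = (\sigma, \vw, 0) \in K^5$, and put $\tvy = \vy + \epsilon \vz$. If $\Pi \neq 0$ and $\mathcal{L}[\vy, \tvy] \vz = 0$, then $\vz = 0$.
\end{Proposition}

\begin{proof}
We start with a general observation. Suppose that $\partial_t f = 0$, and that the elements $\partial_x^\alpha f$ are algebraically independent over the field over which differentials are taken. By (B), the annihilator of $\D f$ is $\DD \partial_t$. By Lemma \ref{L1}(ii) and \eqref{add},
\begin{equation} \label{steady}
\{ \tau = 0 \} \subset \Ch\, M \quad \mbox{for every finitely generated module $M$ containing } \D f.
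\end{equation}
Assuming $\vz \neq 0$, we shall contradict \eqref{steady} by means of Lemma \ref{L1}(i). All symbols below are evaluated at $(0, \xi)$ with $\xi \in \mathbb{Q}^3 \setminus \{ 0 \}$.

\emph{Step 1: The gas is not at rest.} If $\vu = 0$, then $\Grad (\vr \vt) = \vr \vg$. Hence $\vg / \vt = \Grad(\vr \vt) / (\vr \vt)$ has zero curl, that is,
\[
\Grad \vt \times \vg = \vt\, \Curl \vg.
\]
In case (a), this gives $\vg \cdot \Curl \vg = 0$, contrary to algebraic independence. In case (b), take differentials over $k$. The module generated by $\D \vr$ and $\D \vt$ contains $\D Q$, by the heat equation. With equal weights, it has relations with the symbols
\[
(\xi \times \vg) \widehat{\vt} = 0, \qquad \xi (\vt \widehat{\vr} + \vr \widehat{\vt}) = 0.
\]
Choosing $\xi \times \vg \neq 0$, we contradict \eqref{steady}. Thus $\vu \neq 0$. By \eqref{diff}, $\tvy$ is also a solution, so $\tvu \neq 0$ as well.

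From now on we require $\vu \cdot \xi \neq 0$ and $\tvu \cdot \xi \neq 0$, and also $\vw \cdot \xi \neq 0$ if $\vw \neq 0$. We let $M$ be the module generated by $\D \vr, \D \vu, \D \vt, \D \sigma, \D \vw, \D \epsilon$. The last generator has weight $0$, and $\Grad \D \epsilon = 0$ gives $\widehat{\epsilon} = 0$.

\emph{Step 2: Generic heat source.} In case (b), take differentials over $k$. The heat equation shows that $\D Q \in M$. Give weight $1$ to $\D \vr, \D \sigma, \D \vt$, and weight $0$ to $\D \vu, \D \vw$. The symbols of weight $2$ of $\D \mathcal{C}, \D \mathcal{M}, \D \mathcal{C}', \D \mathcal{M}'$ are
\begin{align*}
(\vu \cdot \xi) \widehat{\vr} &= 0, & \bL(\xi) \widehat{\vu} &= \xi (\vt \widehat{\vr} + \vr \widehat{\vt}), \\
(\tvu \cdot \xi) \widehat{\sigma} + (\vw \cdot \xi) \widehat{\vr} &= 0, & \bL(\xi) \widehat{\vw} &= \xi (\vt \widehat{\sigma} + \sigma \widehat{\vt}).
\end{align*}
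All unknowns vanish once $\widehat{\vt} = 0$. Using \eqref{H} to eliminate $Q$ from $\mathcal{H}' = 0$, we obtain
\[
\sigma \big( \kappa \Del \vt + \bS(\Grad \vu) : \Grad \vu \big) + \vr \tvr \big( c_v \vw \cdot \Grad \vt + \vt \Div \vw \big) - \vr\, \bS(\Grad \vu + \Grad \tvu) : \Grad \vw = 0.
\]
Apply $\D$ to this equation. If $\sigma \neq 0$, the symbol of weight $3$ is $\kappa \sigma |\xi|^2 \widehat{\vt} = 0$. If $\sigma = 0$, then $\vw \neq 0$, the first term is absent, and the symbol of weight $2$ is $c_v \vr \tvr (\vw \cdot \xi) \widehat{\vt} = 0$. In both cases $\widehat{\vt} = 0$, contradicting \eqref{steady}.

\emph{Step 3: Generic force.} In case (a), take differentials over $k' = k \langle \Curl \vg \rangle$. Testing on gradients shows that no non--trivial linear combination of the $\partial_x^\alpha g_1$ is a linear combination of derivatives of $\Curl \vg$. Hence the $\partial_x^\alpha g_1$ remain algebraically independent over $k'$. The momentum equation shows that $\D g_1 \in M$.

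Give weight $1$ to $\D \vr, \D \sigma, \D \vu, \D \vw$, and weight $0$ to $\D \vt$. The differentials of $\Curl (\mathcal{M} / \vr)$ and of $\vr \mathcal{M}' - \sigma \mathcal{M}$ do not contain $\D \vg$. Up to non--zero factors, their symbols of weights $4$ and $3$ are
\[
\xi \times \widehat{\vu} = 0, \qquad \bL(\xi) (\vr \widehat{\vw} - \sigma \widehat{\vu}) = 0.
\]
Therefore
\begin{equation} \label{phi}
\widehat{\vu} = \vr \phi\, \xi, \qquad \widehat{\vw} = \sigma \phi\, \xi \qquad \mbox{for some } \phi \in K.
\end{equation}
The symbols of weight $2$ of $\D \mathcal{C}, \D \mathcal{C}', \D \mathcal{H}$ are
\begin{equation} \label{sym3}
\begin{aligned}
(\vu \cdot \xi) \widehat{\vr} + \vr\, \xi \cdot \widehat{\vu} &= 0, \\
(\tvu \cdot \xi) \widehat{\sigma} + (\vw \cdot \xi) \widehat{\vr} + \xi \cdot (\sigma \widehat{\vu} + \tvr \widehat{\vw}) &= 0, \\
\big( \vr \vt \xi - 2 \bS(\Grad \vu) \xi \big) \cdot \widehat{\vu} - \kappa |\xi|^2 \widehat{\vt} &= 0.
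\end{aligned}
\end{equation}
All unknowns vanish once $\phi = 0$. It remains to find one more relation that forces $\phi = 0$.

If $\sigma = 0$, then $\vw \neq 0$, and the relation $\D \sigma = 0$ gives $\widehat{\sigma} = 0$. Also $\widehat{\vw} = 0$ by \eqref{phi}. The second equation in \eqref{sym3} yields $\widehat{\vr} = 0$, and the first yields $\phi = 0$.

If $\sigma \neq 0$, consider the symbol of weight $2$ of $\D \mathcal{H}'$:
\[
\big( \sigma \vt \xi - 2 \bS(\Grad \vw) \xi \big) \cdot \widehat{\vu} + \big( \tvr \vt \xi - 2 \bS(\Grad \tvu) \xi \big) \cdot \widehat{\vw} = 0.
\]
By \eqref{phi}, it reads $(\mathbb{T} \xi \cdot \xi) \phi = 0$, where $\mathbb{T}$ is the symmetric matrix
\[
\mathbb{T} = \sigma (\vr + \tvr) \vt\, \mathbb{I} - 2 \sigma\, \bS(\Grad \vu) - 2 \tvr\, \bS(\Grad \vw).
\]
If $\mathbb{T} \neq 0$, we require in addition that $\mathbb{T} \xi \cdot \xi \neq 0$, and get $\phi = 0$. If $\mathbb{T} = 0$, we have the further relation $\D \mathbb{T} = 0$. In view of \eqref{phi}, its symbol of weight $2$ is
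\[
\sigma (\vr + \tvr)\, \phi\, \bS(\xi \otimes \xi) = 0.
\]
Since $\bS(\xi \otimes \xi) \xi = \nu |\xi|^2 \xi \neq 0$, we get $\phi = 0$ again. In each case we have contradicted \eqref{steady}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $A_h$ be the algebra of polynomials over $A$ in the indeterminates $\partial_x^\alpha h$, with $\partial_t = 0$. Consider $A_h\{ \vy, \vz \}[\epsilon]$, where $\epsilon$ is an indeterminate with zero derivatives, and put $\tvy = \vy + \epsilon \vz$. Let $I$ be the differential ideal generated by $\chi$ and by the components of $\mathcal{F}(\vy)$ and $\mathcal{L}[\vy, \tvy] \vz$.

Let $f$ be a component of $(\sigma, \vw)$. The ideal $I$ meets the multiplicative set
\[
\big\{ P\, (\Pi f)^m \ : \ P \in A_h \setminus \{ 0 \}, \ m \geq 0 \big\}.
\]
Otherwise (A) would give a prime differential ideal containing $I$ and avoiding this set, and the field of fractions of the quotient would contradict Proposition \ref{P2}. Multiply the four polynomials $P$ so obtained, and take a common exponent $m \geq 1$. We get polynomial identities
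\begin{equation} \label{id2}
P[h]\, (\Pi f)^m = \sum_{|\alpha| \leq n} C_\alpha \partial^\alpha \chi + \sum_{|\alpha| \leq n - 2} \Big( C'_\alpha \cdot \partial^\alpha \mathcal{F}(\vy) + C''_\alpha \cdot \partial^\alpha \big( \mathcal{L}[\vy, \vy + \epsilon \vz] \vz \big) \Big),
\end{equation}
where $n \geq 2$ is so large that no derivatives of order above $n$ occur.

Given two solutions, substitute $\epsilon = 1$ and $\vz = \tvy - \vy$. The second sum vanishes by \eqref{diff}, and \eqref{point} follows. Condition \eqref{ND} is generic by Lemma \ref{L2}, and the last assertion follows by continuity. \qed

\section{Bounds on the relative energy in the data assimilation period}
\label{b}

Let $\vy, \tvy \in \mathcal{S}(T)$, and put $\vz = (\sigma, \vw, \chi) = \tvy - \vy$ and $\vv = (\vw, \chi)$. Then $\vv = 0$ on $\partial \Omega$, and \eqref{lin} gives
\begin{align}
\partial_t \sigma + \Div (\sigma \vu + \tvr \vw) &= 0, \label{e1} \\
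\tvr\, \partial_t \vw - \Div \bS(\Grad \vw) + \Grad (\vt \sigma) &= \mathbf{F}_1, \label{e2} \\
c_v \tvr\, \partial_t \chi - \kappa \Del \chi &= F_2, \label{e3}
\end{align}
where $|\mathbf{F}_1| + |F_2| \leq C (|\sigma| + |\vv| + |\Grad \vv|)$. Positive constants $c$, $C$ may depend on $B$, the domain, the forcing and the coefficients of the system. Dependence on $T$ is indicated explicitly.

\subsection{Decay up to a compact remainder}

Let $\mathcal{B}$ be the Bogovskii operator. It is a bounded linear right inverse of $\Div$ from the functions of zero mean in $L^2(\Omega)$ to $W^{1,2}_0(\Omega; \R^3)$. Moreover, $\| \mathcal{B}[\Div \mathbf{f}] \| \leq C \| \mathbf{f} \|$ if $\mathbf{f}$ has zero normal trace, see \cite[Theorem 10.11]{FeNo}. Denote by $\Ov{\sigma}$ the mean of $\sigma$, which is constant in time, and set
\[
\bfphi = \mathcal{B}[\sigma - \Ov{\sigma}], \qquad |\vz|_* = \| \vv \| + \| \bfphi \| + |\Ov{\sigma}|.
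\]
By \eqref{e1},
\begin{equation} \label{bog}
\| \bfphi \|_{W^{1,2}(\Omega)} \leq C \| \sigma \|, \qquad \| \partial_t \bfphi \| \leq C (\| \sigma \| + \| \vw \|).
\end{equation}

\begin{Lemma} \label{L3}
There are $c_0, C_0 > 0$, independent of $T$, such that
\begin{equation} \label{decay}
\| \vz(T) \| \leq C_0 e^{-c_0 T} \| \vz(0) \| + C_0 \Big( \int_0^T |\vz|_*^2 \, \D t \Big)^{1/2}.
\end{equation}
Moreover,
\begin{equation} \label{gron}
\sup_{t \in [0,T]} \| \vz(t) \|^2 + \int_0^T \| \Grad \vv \|^2 \, \D t \leq C(T) \| \vz(0) \|^2.
\end{equation}
\end{Lemma}

\begin{proof}
As $(\vr, \vu)$ satisfies the continuity equation, \eqref{e1} implies
\[
\ddt \intO{ \frac{\sigma^2}{2 \vr} } = - \intO{ \frac{\sigma}{\vr} \Div (\tvr \vw) } = - \intO{ \frac{\tvr}{\vr} \sigma \Div \vw } + O(\| \sigma \| \| \vw \|).
\]
With the weight $1/\vr$, no term quadratic in $\sigma$ appears on the right. Next, multiply \eqref{e2} by $\psi \vw$, where $\psi = \tvr / (\vr \vt)$, and \eqref{e3} by $\chi$. The pressure contributes
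\[
\intO{ \vt \sigma \Div (\psi \vw) } = \intO{ \frac{\tvr}{\vr} \sigma \Div \vw } + O(\| \sigma \| \| \vw \|)
\]
to the right--hand side, so the two leading terms cancel. The function $\bS(\Grad \vw) : \Grad \vw$ is non--negative, and its integral is at least $\mu \| \Grad \vw \|^2$. Using Poincar\'e's inequality, we see that the weighted relative energy
\[
\mathcal{E}_0 = \frac12 \intO{ \Big( \frac{\sigma^2}{\vr} + \psi \tvr |\vw|^2 + c_v \tvr \chi^2 \Big) }
\]
satisfies
\begin{equation} \label{en1}
\ddt \mathcal{E}_0 + c \| \Grad \vv \|^2 \leq C \| \vv \| \big( \| \sigma \| + \| \Grad \vv \| \big).
\end{equation}

To obtain damping of the density, multiply \eqref{e2} by $\bfphi$:
\begin{align*}
\intO{ \vt \sigma (\sigma - \Ov{\sigma}) } &= \ddt \intO{ \tvr \vw \cdot \bfphi } \\
&\quad + \intO{ \Big( \bS(\Grad \vw) : \Grad \bfphi - \vw \cdot \partial_t (\tvr \bfphi) - \mathbf{F}_1 \cdot \bfphi \Big) }.
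\end{align*}
By \eqref{bog} and Young's inequality,
\begin{equation} \label{en2}
c \| \sigma \|^2 \leq \ddt \intO{ \tvr \vw \cdot \bfphi } + C \big( \| \Grad \vv \|^2 + |\vz|_*^2 \big).
\end{equation}
Fix a small $\beta > 0$ and put $\mathcal{E} = \mathcal{E}_0 - \beta \intO{ \tvr \vw \cdot \bfphi }$. Then $\mathcal{E}$ is comparable to $\| \vz \|^2$. Combining \eqref{en1} with \eqref{en2} and using Young's inequality once more, we get
\[
\ddt \mathcal{E} + c \big( \mathcal{E} + \| \Grad \vv \|^2 \big) \leq C |\vz|_*^2 \leq C \mathcal{E}.
\]
Both assertions follow from Gronwall's lemma.
\end{proof}

\subsection{Bounds on the interpolation error}

Point values of $\chi$ have to be controlled linearly by $\| \vz(0) \|$.

\begin{Lemma} \label{L4}
For every compact $\mathcal{K} \subset \Omega_T$, there is $\gamma > 0$, independent of $\vy, \tvy \in \mathcal{S}(T)$, such that $\| \chi \|_{C^\gamma(\mathcal{K})} \leq C(\mathcal{K}, T) \| \vz(0) \|$.
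\end{Lemma}

\begin{proof}
Following Hoff \cite{Hoff}, multiply \eqref{e2} by $\dot{\vw} = \partial_t \vw + \vu \cdot \Grad \vw$, which vanishes on $\partial \Omega$. Equation \eqref{e1} gives
\[
\partial_t (\vt \sigma) + \Div (\vt \sigma \vu) = \sigma (\partial_t \vt + \vu \cdot \Grad \vt) - \vt \Div (\tvr \vw).
\]
Integrating by parts, we therefore find
\[
\intO{ \big( \bS(\Grad \vw) - \vt \sigma \mathbb{I} \big) : \Grad \dot{\vw} } = \ddt Z + O \big( \| \sigma \|^2 + \| \Grad \vw \|^2 \big),
\]
where
\[
Z = \intO{ \Big( \frac12 \bS(\Grad \vw) : \Grad \vw - \vt \sigma \Div \vw \Big) }.
\]
The remaining terms are handled by Young's inequality and the positive term $\intO{ \tvr |\dot{\vw}|^2 }$. Hence $Z' \leq C (\| \sigma \|^2 + \| \Grad \vv \|^2)$. Multiplying by $t$, integrating, and using \eqref{gron}, we obtain
\[
t \| \Grad \vw(t) \|^2 \leq C(T) \| \vz(0) \|^2.
\]

The equation $\mathcal{H}' = 0$ can be written as
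\[
\partial_t \chi - \Div \Big( \frac{\kappa}{c_v \tvr} \Grad \chi \Big) + \mathbf{b} \cdot \Grad \chi = F_3, \qquad |\mathbf{b}| \leq C, \quad |F_3| \leq C (|\vz| + |\Grad \vw|).
\]
For each $s > 0$, the norm of $F_3$ in $L^\infty(s, T; L^2(\Omega))$ is at most $C(s,T) \| \vz(0) \|$. The interior H\"older estimate for uniformly parabolic equations with bounded coefficients applies to right--hand sides in $L^\infty_t L^q_x$ with $q > 3/2$, see \cite[Chapter III, Theorems 8.1 and 10.1]{LSU}. Together with \eqref{gron}, it gives the result.
\end{proof}

\subsection{Weak solutions of the linearized system}

Limits of normalized differences of solutions have only a square integrable density. We now extend the algebraic uniqueness to this class.

\begin{Lemma} \label{L5}
Let $\vy \in \mathcal{S}(T)$. Let $\mathcal{O} \subset \Omega_T$ be the open set where $P[h] \neq 0$, or the open set where $D[\vt] \neq 0$. If $\vz = (\sigma, \vw, 0) \in L^2(\mathcal{O})$ solves $\mathcal{L}[\vy, \vy] \vz = 0$ in the sense of distributions, then $\vz = 0$ in $\mathcal{O}$.
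\end{Lemma}

\begin{proof}
Let $j \vz$ be the vector of derivatives of $(\sigma, \vw)$ of order at most $n$, and let $\mathbb{P}$ be the matrix with $\mathbb{P} j \vz = (\sigma, \vw)$. Define $\mathbb{A}(t,x)$ by
\[
\mathbb{A}\, j \vz = \big( \partial^\alpha (\mathcal{L}[\vy, \vy] \vz) \big)_{|\alpha| \leq n - 2}.
\]
Since $\vy \in C^{2n}$, the entries of $\mathbb{A}$ are of class $C^n$. We have
\begin{equation} \label{ker}
\ker \mathbb{A}(t,x) \subset \ker \mathbb{P} \quad \mbox{for every } (t,x) \in \mathcal{O}.
\end{equation}
In the first case, this is \eqref{id2} with $\epsilon = 0$ and $\chi = 0$. In the second case, linearize \eqref{id1} at the solution $\vy$ in a direction with $\chi = 0$, taking for $f$ the components of $(\vr, \vu)$. This expresses $\vr^m D[\vt] (\sigma, \vw)$ linearly in terms of $\mathbb{A}\, j \vz$.

Suppose that the support $\Sigma$ of $\vz$ in $\mathcal{O}$ is not empty. Choose a point of $\Sigma$ at which the rank of $\mathbb{A}$ attains its maximum over $\Sigma$. Let $\mathbb{A}_0$ consist of rows of $\mathbb{A}$ that form a basis of the row space there. In a small ball $\mathcal{U}$ about this point, these rows remain independent. By maximality, they span the row space of $\mathbb{A}$ at each point of $\Sigma \cap \mathcal{U}$. By \eqref{ker}, the $C^n$ matrix function
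\[
\mathbb{G} = \mathbb{P} - \mathbb{P} \mathbb{A}_0^t (\mathbb{A}_0 \mathbb{A}_0^t)^{-1} \mathbb{A}_0
\]
vanishes on $\Sigma \cap \mathcal{U}$.

The entries of $j \vz$ are distributions of order at most $n$, so they may be multiplied by $C^n$ functions. Since $\mathbb{A}_0 j \vz = 0$, we have $(\sigma, \vw) = \mathbb{G} j \vz$ in $\mathcal{U}$. The gradient of a $C^1$ function vanishes a.e.\ on its zero set. Hence all derivatives of $\mathbb{G}$ up to order $n$ vanish a.e.\ on $\Sigma \cap \mathcal{U}$, while $\vz = 0$ a.e.\ outside $\Sigma$. Test $\mathbb{G} j \vz$ with a smooth function and move all derivatives off $\vz$. Every resulting integrand vanishes a.e. Thus $\vz = 0$ in $\mathcal{U}$, which is impossible because the center of $\mathcal{U}$ lies in $\Sigma$.
\end{proof}

\subsection{Control of the remainder by the temperature readings}

\begin{Proposition} \label{P3}
Let $\mathcal{X} \subset \mathcal{S}(T)$ be closed in $C^{N-1}(\Ov{\Omega_T})$. Assume either \eqref{ND}, or that $D[\vt] \neq 0$ a.e.\ in $\Omega_T$ for every $\vy \in \mathcal{X}$. For each $\varepsilon > 0$ there are $\delta_0, C_\varepsilon > 0$ such that
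\begin{equation} \label{observ}
\Big( \int_0^T |\vz|_*^2 \, \D t \Big)^{1/2} \leq \varepsilon \| \vz(0) \| + C_\varepsilon \| I_\delta [\chi] \|_{L^2(\Omega_T)}
\end{equation}
for all $\vy \in \mathcal{X}$, all $\tvy \in \mathcal{S}(T)$, and all networks with $\delta \leq \delta_0$.
\end{Proposition}

\begin{proof}
Otherwise there are pairs $\vy_l, \tvy_l$ and networks with $\delta_l \to 0$ that violate \eqref{observ} with $C_\varepsilon = l$. The numbers $\epsilon_l = \| \tvy_l(0) - \vy_l(0) \|$ are bounded, and they are positive by \eqref{gron}. Put $\vz_l = (\tvy_l - \vy_l) / \epsilon_l$. Then \eqref{gron} gives
\begin{equation} \label{contra}
\int_0^T |\vz_l|_*^2 \, \D t > \varepsilon^2, \qquad \| I_{\delta_l} [\chi_l] \|_{L^2(\Omega_T)} \to 0.
\end{equation}
Passing to a subsequence, we may assume that $\vy_l \to \vy \in \mathcal{X}$ and $\tvy_l \to \tvy \in \mathcal{S}(T)$ in $C^{N-1}$, and that $\vz_l \to \vz$ weakly in $L^2(\Omega_T)$.

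By Lemma \ref{L4}, $\chi_l - I_{\delta_l}[\chi_l] \to 0$ uniformly on compact subsets of $\Omega_T$. Hence $\chi_l \to 0$ in $L^2_{\rm loc}(\Omega_T)$. In particular, $\chi = 0$. As $\epsilon_l$ is bounded, also $\tvt = \vt$. Theorem \ref{T2} or Theorem \ref{T1} then gives $\tvy = \vy$. The coefficients of $\mathcal{L}[\vy_l, \tvy_l]$ converge in $C^2$, so $\mathcal{L}[\vy, \vy] \vz = 0$. Lemma \ref{L5} shows that $\vz = 0$ a.e.

By \eqref{e2}, \eqref{e3}, \eqref{bog} and \eqref{gron}, the functions $\vv_l$ and $\bfphi_l$ are bounded in $L^2(0,T; W^{1,2}_0(\Omega))$, and their time derivatives are bounded in $L^2(0,T; W^{-1,2}(\Omega))$. Their weak limits are zero, so the Aubin--Lions lemma gives $\vv_l, \bfphi_l \to 0$ in $L^2(\Omega_T)$. The constants $\Ov{\sigma}_l$ tend to zero by weak convergence. This contradicts \eqref{contra}.
\end{proof}

\section{Control in the prediction (forecast) period}
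\label{C}

We now prove Theorem \ref{T3}. Write
\[
\vY_j = \vY(jT + \cdot), \qquad \vz_j = (\sigma_j, \vw_j, \chi_j) = \vy_j - \vY_j, \qquad e_j = \| \vy^b_j - \vY_j(0) \|.
\]
The observed solution is a competitor in \eqref{cost}. By \eqref{obs}, $J_j(\vy_j) \leq J_j(\vY_j) \leq e_j^2 + \Lambda^2 \eta^2$. The triangle inequality gives
\begin{equation} \label{min}
\| \vz_j(0) \| \leq 2 e_j + \Lambda \eta, \qquad \| I_\delta [\chi_j] \|_{L^2(\Omega_T)} \leq \frac{e_j}{\Lambda} + 2 \eta.
\end{equation}

\subsection{Exponential synchronization}

Choose $T_0 > 0$ with $C_0 e^{-c_0 T_0} \leq 1/16$, and let $T \geq T_0$. Under \eqref{ND}, take $\mathcal{X} = \mathcal{S}(T)$. Under \eqref{ND2}, let $\mathcal{X}$ be the closure of $\{ \vY_j \}_{j \geq 0}$ in $C^{N-1}(\Ov{\Omega_T})$. In the latter case, given $\vy \in \mathcal{X}$ and $s > 0$, the set $\{ D[\vt] = 0 \}$ is contained in $\{ |D[\Theta(jT + \cdot)]| < s \}$ for some $j$. It therefore has measure zero.

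Proposition \ref{P3} applies in both cases. Taking $\varepsilon = 1 / (16 C_0)$ and using \eqref{decay}, we find $\delta_0, C_1 > 0$ such that
\begin{equation} \label{squeeze}
e_{j+1} = \| \vz_j(T) \| \leq \frac18 \| \vz_j(0) \| + C_1 \| I_\delta [\chi_j] \|_{L^2(\Omega_T)} \quad \mbox{whenever } \delta \leq \delta_0.
\end{equation}
Let $\Lambda \geq \Lambda_0 = 4 C_1$. Then \eqref{min} and \eqref{squeeze} give $e_{j+1} \leq e_j / 2 + \Lambda \eta$, whence
\[
e_j \leq 2^{-j} e_0 + 2 \Lambda \eta.
\]
Finally, apply \eqref{gron} on the interval $[0, T^+]$, which includes the forecast period:
\[
\sup_{t \in [0, T^+]} \| \vz_j(t) \| \leq C(T^+) (2 e_j + \Lambda \eta).
\]
This proves \eqref{sync}.

\subsection{A short assimilation period}

Suppose that part (ii) fails. Then there are parameters with $\delta, \eta, 1/\Lambda \to 0$ and corresponding minimizers of $J_0$ that stay at distance at least $\varepsilon$ from $\vY$ in $C^{N-1}([0, T^+] \times \Ov{\Omega})$. A subsequence converges in this space to some $\vy \in \mathcal{S}(T^+)$ with $\vy \neq \vY$.

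By \eqref{class}, $\| I_\delta [\chi_0] - \chi_0 \|_{L^\infty(\Omega_T)} \leq C \delta$. Hence \eqref{min} shows that $\vt = \Theta$ in $[0,T] \times \Ov{\Omega}$. Relations \eqref{formula} and \eqref{point} extend to $t = 0$ by continuity, so either hypothesis of part (ii) gives $\vy(0) = \vY(0)$. By \eqref{gron}, $\vy = \vY$ on $[0, T^+]$. This contradiction completes the proof of Theorem \ref{T3}. \qed

\end{document}
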